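\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sU}{\mathcal{U}}
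\newcommand{\sC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\wt}{\widetilde}

\title[Stability of tangent bundles]{Fano manifolds of dimension at most thirteen and stability of tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J40, 14J60}
\keywords{Fano manifold, tangent bundle, stability, foliation, minimal rational curve}

\begin{document}

\begin{abstract}
Kanemitsu found a Fano manifold of Picard number one and dimension $14$ whose tangent bundle is unstable.
We prove that $14$ is the smallest possible dimension among the Fano manifolds of Picard number one whose lines through a general point form a non-empty connected family.
No group action is assumed, and the fundamental divisor need not be very ample.
\end{abstract}

\maketitle

\subsection{}
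Let $X$ be a complex Fano manifold of Picard number one, dimension $n$ and index $r$, so that $-K_X=rH$ for the ample generator $H$ of the Picard group.
It was long expected that the tangent bundle $\Theta_X$ is slope stable. The classical positive results are these:
\begin{enumerate}
\item $\Theta_X$ is stable if $r=1$ \cite{Rei78} or $r\geq n-2$ \cite{PW95};
\item it is stable if $n\leq5$ and semistable if $n=6$ \cite{PW95,Hwa98};
\item it is stable if $H$ is very ample and $r>(n+1)/2$ \cite{HM99,Hwa01}.
\end{enumerate}
Kanemitsu refuted the expectation by examining the two-orbit manifolds classified in \cite{Pas09}.

\begin{theorem}[{\cite{Kan21}}]\label{thm:Kan}
Among Pasquier's manifolds, the horospherical ones of types $(B_m,\omega_{m-1},\omega_m)$ with $m\geq4$ and $(F_4,\omega_2,\omega_3)$ have non-semistable tangent bundles. All the others have stable tangent bundles.
\end{theorem}

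The first unstable manifold in this list has dimension $14$ and index $6$.
It is natural to ask whether a smaller one exists outside the list; see \cite{CL26} for recent work on unstable Fano varieties.

\subsection{}
We answer this question under a hypothesis on rational curves.
A \emph{minimal family} is an irreducible component $\sK$ of the space of rational curves on $X$ such that, for general $x\in X$, the normalized space $\sK_x$ of members through $x$ is non-empty and projective. Minimal families always exist.
A \emph{line} is a rational curve of $H$-degree one.

\begin{condition}\label{cond}
$X$ is a Fano manifold of Picard number one with a minimal family $\sK$ such that $\sK_x$ is connected for general $x$.
\end{condition}

\begin{theorem}[Stability below dimension fourteen]\label{thm:main}
Assume Condition~\ref{cond}. Then $\Theta_X$ is stable in each of the following cases:
\begin{enumerate}
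\item $n\leq13$, and either $r\geq4$ or $\sK$ is a family of lines;
\item $n\leq11$;
\item $r=4$ and $n\leq15$.
\end{enumerate}
If $n=12$, then $\Theta_X$ is always semistable.
\end{theorem}

Suppose that $\Aut^0(X)$ has an open orbit whose complement has codimension at least two, as happens for Pasquier's manifolds.
This orbit is simply connected, and the Stein factorization of the evaluation map of a minimal family is \'etale over it. Hence Condition~\ref{cond} holds.
In particular, Kanemitsu's $14$-fold shows that the bound in (1) is optimal, and we obtain the following.

\begin{corollary}
Let $X$ be a Fano manifold of Picard number one, index at least $4$ and dimension at most $13$. If $X$ is homogeneous outside a subset of codimension two, then $\Theta_X$ is stable.
\end{corollary}

One would like to have stability for all $X$ with $n\leq13$. We do not prove this; the remaining cases are listed in Section~\ref{sect:rem}.

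\subsection{}
In \cite{Kan21} the group action identifies the destabilizing foliation with a fibration on the blow-up of $X$ along the closed orbit.
Our proof constructs such a blow-up from the foliation alone.
Section~\ref{sect:prelim} collects the tools.
In Section~\ref{sect:curves} we restrict a destabilizing foliation to minimal rational curves, following the approach of Hwang and Mok, and reduce to eight numerical cases.
In Section~\ref{sect:leaves} we show that the leaves are planes or three-dimensional quadrics.
In Section~\ref{sect:blowup} we construct the blow-up and show that its exceptional divisor cannot exist in our range of dimensions.
The last section contains some remarks.

\begin{convention}
We write $\bP(V)$ for the space of one-dimensional subspaces of $V$. Restriction to a rational curve means pull-back to its normalization, and pull-backs of divisors are denoted by the same letter.
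\end{convention}

\section{Preliminaries}\label{sect:prelim}

\subsection{Minimal rational curves}
We use the following standard facts \cite{Kol96,Keb02,Hwa01}.
Let $d$ be the anticanonical degree of $\sK$, let $x$ be general, and put $M=\sK_x$.
All members through $x$ are free, and $M$ is smooth of dimension $d-2$.
The universal family $\sU_x\to M$ is a $\bP^1$-bundle with a section $\sigma$ contracted to $x$.
The tangent map $\tau\colon M\to\bP(T_xX)$ is finite, and $\psi=\tau^*\cO(1)$ is the conormal bundle of $\sigma$.

A general member $C$ avoids any given subset of codimension two. It is \emph{standard}, that is,
\[
\Theta_X|_C\simeq\cO(2)\oplus\cO(1)^{d-2}\oplus\cO^{n-d+1}.
\]
For a free curve $C$, let $T^+_C$ be the ample part of $\Theta_X|_C$.
If $C$ is standard, then $\tau$ is an immersion at $[C]$ with affine tangent space $T^+_{C,x}$. Moreover, the deformations of $C$ fixing one point sweep out, near any other point, a smooth germ tangent to $T_C^+$.
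Since the Picard number is one, two general points of $X$ are joined by a chain of general members of $\sK$.

\subsection{Destabilizing foliations}
From now on we assume that Condition~\ref{cond} holds and that $\Theta_X$ is not stable.
Choose a saturated subsheaf $\sF\subsetneq\Theta_X$ whose slope is maximal among all subsheaves of $\Theta_X$.
It is semistable of positive slope, so it is closed under the Lie bracket. Its general leaves are algebraic, with rationally connected closures \cite{BM01,KSCT07}; compare \cite[Section~1]{Kan21}.

\begin{notation}
We put $\sN=\Theta_X/\sF$ and
\[
k=\rank\sF,\qquad q=\rank\sN,\qquad a=\deg\sF|_C,\qquad t=\deg\sN|_C .
\]
Thus $n=k+q$, $d=a+t$ and $a/k\geq d/n\geq t/q$.

Let $Y$ be the normalization of the closure of the family of leaves in $\Chow(X)$, and let $\pi\colon U\to Y$ be the normalized universal cycle.
The evaluation $e\colon U\to X$ is birational, and $U\to X\times Y$ is finite. We use the following notation.
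\begin{itemize}
\item $\phi=\pi\circ e^{-1}\colon X\dashrightarrow Y$, and $\Bs\subset X$ is its indeterminacy locus.
\item $Y_z=\pi(e^{-1}(z))$ for $z\in X$.
\item $R=K_U-e^*K_X$ is the ramification divisor. Its support is $e^{-1}(\Bs)$.
\item $y=\phi(x)$, and $L=\pi^{-1}(y)$ is the normalized general leaf.
\end{itemize}
\end{notation}

The map $\phi$ is given by a linear subsystem of some $|mH|$ with base locus $\Bs$. Hence every complete curve contracted by $\phi$ meets $\Bs$. We call such curves \emph{vertical}. A general deformation of a free curve avoids $\Bs$, so it is not vertical.

\subsection{Adjunction theory}
The following theorem is due to Fujita, H\"oring and Andreatta; see \cite{Hor10} and \cite[Proposition~3.5, Theorem~5.1, Corollary~6.1]{And13}.

\begin{theorem}\label{thm:adj}
Let $(L,H)$ be a normal polarized variety of dimension $k$, and let $\wt L$ be a resolution.
\begin{enumerate}
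\item $K_{\wt L}+(k+1)H$ is pseudoeffective.
\item Suppose that the sectional genus is zero, or that $L$ is rationally connected and $K_{\wt L}+(k-1)H$ is not pseudoeffective. Then $(L,H)$ has minimal degree: it is $\bP^k$, a quadric, a rational normal scroll, or a cone over the Veronese surface.
\item If $K_{\wt L}+(k-1)H$ is pseudoeffective, then $K+(k-1)H$ is semiample on a terminal birational model over $L$. The image in $L$ of a general fibre of the associated fibration has normalization $\bP^{k-2}$ or a quadric of dimension $k-1$, or else $L$ is a del Pezzo variety.
\end{enumerate}
\end{theorem}

Here a \emph{del Pezzo variety} has Gorenstein canonical singularities and $-K_L=(k-1)H$. We recall their structure from \cite{Fuj90}.
If $H^k\leq2$, then $L$ is a weighted hypersurface $w^2=f$ that avoids the singular points of the ambient space.
If $H^k\geq3$, then $H$ embeds $L$ as a variety whose degree is its codimension plus two, and this variety is a complete intersection when $H^k\leq4$.

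Suppose that $L$ contains a $v$-dimensional family of lines through a general point. Then $-K_{\wt L}$ has degree at least $v+2$ on these lines. So the leaf $L$ has minimal degree as soon as $v\geq k-2$.

\subsection{The ramification divisor}
For a Cartier divisor $\Delta$ on $L$, let $\ord_o\Delta$ be the largest $m$ such that its local equation lies in $\mathfrak m_{L,o}^m$.

\begin{lemma}\label{lem:jac}
\begin{enumerate}
\item If $L$ is a local complete intersection at $o$, then $\dim\ker de_o\leq\ord_o(R|_L)$.
\item Suppose that, near some point, $U$ is smooth and $R=(c-1)E$, where $E$ is smooth and $e(E)$ has codimension $c$. Then $e$ identifies a neighbourhood of this point with an open subset of the blow-up of a smooth local branch of $e(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $U$ locally as $\{f_1=\dots=f_j=0\}\subset\mathbf C^{n+j}$. Then $R$ is defined by the determinant of the Jacobian matrix of $(e,f_1,\dots,f_j)$. The corank of this matrix at $o$ is $\dim\ker de_o$.

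(2) The corank of $de$ is at most $c-1$, and the rank of $d(e|_E)$ is at most $n-c$. So both are equalities, and $\ker de\subset\Theta_E$.
Therefore the image of the germ of $E$ is smooth, and its ideal pulls back to $\cO(-E)$. The induced map to the blow-up has nowhere vanishing Jacobian.
\end{proof}

\section{Rational curves and the destabilizing foliation}\label{sect:curves}

\subsection{Splitting types}
Let $\sC\subset\bP(\sN_x)$ be the closure of the image of $M$ under $\tau$ followed by projection. It is irreducible by Condition~\ref{cond}.
For general $C$, let
\[
0\to K\to T_C^+\to I\to0
\]
be the kernel and the image of $T_C^+\to\sN|_C$. The affine tangent space of $\sC$ at the direction of $C$ is $I_x$.
Since $\sF|_C/K$ embeds in a trivial bundle, we have $\deg K\geq a$ and $\deg I\leq t$.

The next lemma replaces Zak's theorem on tangencies, which is used in \cite{HM99,Hwa01} when $H$ is very ample.
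Let $C_1,C_2$ be general members through $x$, and let $x_i\in C_i$ be general, with $x_1$ close to $x$.
Let $S_2$ be the germ at $x$ swept out by the deformations of $C_2$ fixing $x_2$.
Let $S_1$ be the germ at $x$ swept out by those deformations of $C_1$ that fix both $x_1$ and the subspace $T^+_{C_1,x_1}+\sF_{x_1}$.

\begin{lemma}\label{lem:two}
If $\sC$ is not linear, then $x$ is an isolated point of $S_1\cap S_2$.
\end{lemma}

\begin{proof}
By assumption $T_xC_2\not\subset T^+_{C_1,x}+\sF_x$.
The bundle $\Theta_X|_{C_1}/T_{C_1}^+$ is trivial and $x_1$ is close to $x$. So there is $\omega\in H^0(C_1,\Omega_X)$ such that $\omega(x_1)$ annihilates $\sF_{x_1}$ and $\omega(x)$ does not annihilate $T_xC_2$.

Suppose that $x$ is not isolated. Then $C_1\cup C_2$ moves in a family over a smooth projective curve $B$.
This gives ruled surfaces $g_i\colon\Sigma_i\to X$ over $B$, with sections $s_i$ contracted to $x_i$, and with sections $\sigma_i$ such that $g_1\sigma_1=g_2\sigma_2$ is non-constant.

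The covector $\omega(x_1)$ annihilates $T^+$ for the general fibre of $\Sigma_1$, so it extends uniquely along that fibre.
We obtain a rational section $\omega$ of $g_1^*\Omega_X$ that is constant on $s_1$.
If it had a pole along a fibre, the leading coefficient would be a non-zero section of $\Omega_X$ on a free curve, vanishing at $x_1$. This is impossible, so $\omega$ is regular.

Pair $\omega|_{\sigma_1}$ with the tangents to the fibres of $\Sigma_2$ along $\sigma_2$. The result is a non-zero section of the conormal bundle of $\sigma_2$.
But $\sigma_2^2=2\sigma_2\cdot s_2-s_2^2>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
The variety $\sC$ is not linear, and $t\geq3$, $k\geq2a$, $q\geq2t$.
If $k=2a$, or if $k=2a+1$ and $t=3$, then
\begin{equation}\label{eq:split}
\sF|_C\simeq\cO(1)^a\oplus\cO^{k-a},\qquad \sN|_C\simeq\cO(2)\oplus\cO(1)^{t-2}\oplus\cO^{q-t+1},
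\end{equation}
and $K$ and $I$ are the ample parts of these bundles.
\end{proposition}

\begin{proof}
As $C$ is not vertical, we have $a\leq k$ and $\deg I>\rank I$.
If $\sC$ were linear, the spaces $\sF_x+T^+_{C,x}$ would form a subsheaf of $\Theta_X$ of rank $k+\rank I$ and of degree at least $a+\deg I$ on $C$. This contradicts the maximality of the slope of $\sF$.
In particular $\rank I\geq2$ and $t\geq3$.

Write $I=\bigoplus\cO(n_i)$, and let $\rho\geq1$ be the number of $i$ with $n_i\geq2$.
The deformations of $C_1$ that fix $x_1$ and the tangent direction in $\bP(\sN_{x_1})$ sweep out a subgerm of $S_1$ of dimension $\rank K+1$.
Its image in $Y$ has dimension at most $\rho$, because its tangent vectors are values of sections of $I(-2x_1)$.
Hence $\dim(S_1\cap L)\geq\rank K+1-\rho$, while $\dim(S_2\cap L)\geq\rank K$.
Since $\rank K=\deg K-1+\sum(n_i-1)$, Lemma~\ref{lem:two} gives
\[
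k\geq2\rank K+1-\rho=2\deg K-1+\sum_{n_i\geq2}(2n_i-3)\geq2a .
\]
It follows that $q\geq2t$.
Under the additional hypothesis, this inequality forces $\deg K=a$ and $I\simeq\cO(2)\oplus\cO(1)^{t-2}$. Then $K\simeq\cO(1)^a$. Finally, $\sF|_C/K$ and $\sN|_C/I$ are a subsheaf and a quotient of degree zero of a trivial bundle, so they are trivial.
\end{proof}

Assume \eqref{eq:split}. Let $g\colon\bP^1\to X$ parametrize $C$, put $\bar g=\phi\circ g$, and let $\bar C\subset Y$ be its image. The map $\bar g$ is an immersion.
By generic smoothness, the deformations of $g$ that preserve $\bar g$ form a manifold with tangent space $H^0(\sF|_C)$. So they pass through all points of $L$ near $x$.
Thus $\sC\subset\bP(T_yY)$ depends only on $y$. It has dimension $t-2$.

\begin{lemma}\label{lem:span}
Assume \eqref{eq:split}.
\begin{enumerate}
\item If $k=2a$, then $\sC$ is not a cone. Equivalently, no point lies in all of its general tangent spaces.
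\item The vector space $D$ spanned by $\sC$ has dimension at least $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At every point of $C$, the nearby members through this point define a smooth germ in $\bP(\sN)$.
The second fundamental forms of these germs give a homomorphism
\[
\Sym^2(I/\Theta_C)\otimes\Theta_C^{-1}\to\sN|_C/I
\]
between trivial bundles; this is Mok's parallel transport \cite{Mok08}.
Hence the tangent spaces to the fibres of the Gauss map form a subbundle $\cO(2)\oplus\cO(1)^j$ of $I$.
For $C=C_1$, the fibre of this subbundle at $x$ is the tangent space of $\phi(S_1)$.

Suppose that $\sC$ is a cone. Its vertex defines a distribution on $Y$, and both $\phi(S_1)$ and $\phi(S_2)$ are tangent to it. So they contain a common germ of curve through $y$.
The preimage of this germ has dimension $k+1$ and meets each $S_i$ in dimension $a+1$. Thus $\dim(S_1\cap S_2)\geq1$, contrary to Lemma~\ref{lem:two}.

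(2) The spaces $D$ form a distribution on $Y$. It is bracket generating, because chains of curves $\bar C$ connect general points.
So its symbol algebra $\fg=\bigoplus_{i\geq1}\fg_i$, with $\fg_1=D$, has dimension $q\geq6$.
The surfaces swept out by curves $\bar C$ through a fixed point are tangent to $D$. Hence, as in \cite{HM99}, the bracket $\wedge^2D\to\fg_2$ vanishes on the tangent lines of $\sC$.

Suppose that $\dim D\leq4$. A skew form of rank two cannot vanish on all these lines, since $\sC$ would then lie in a hyperplane.
Every pencil of skew forms on $D$ has a degenerate member. So either $\fg_2=0$, or $\dim\fg_2=1$ and the bracket has rank four.
In both cases the Jacobi identity gives $\fg_3=0$. Then $q\leq5$, a contradiction.
\end{proof}

\subsection{The numerical cases}\label{subsect:cases}
Suppose that we are in one of the cases (1)--(3) of Theorem~\ref{thm:main}, or that $n=12$ and $\Theta_X$ is not semistable.
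We have $n\geq dk/a\geq2d$ and $t\geq3$.
So either $d\in\{4,5\}$, or $d=6$ and we are in case~(1).
The number $H\cdot C$ divides both $a$ and $t$, and $d=rH\cdot C$. Hence $\sK$ is a family of lines in every case, and $d=r$.
The possibilities are as follows.
\[
\begin{array}{c|cccccccc}
a&1&1&1&1&2&2&3&2\\
t&3&4&5&3&3&3&3&4\\
k&2&2&2&3&4&5&6&4
\end{array}
\]
All of them satisfy \eqref{eq:split}, and $n\leq13$ unless $r=4$. The rest of the proof excludes them.

\subsection{Vertical lines}
Let $\tau_\sN\in H^0(M,\sN_x\otimes\psi)$ be the section that defines $M\dashrightarrow\sC$.
Let $\Lambda$ be the closure of a component of a general fibre of this map. It has dimension $a$, and its general members have the same image $\bar C$.
Since $\psi$ is ample, the zero locus $\partial\Lambda$ of $\tau_\sN|_\Lambda$ is a non-empty divisor.

\begin{lemma}\label{lem:bubble}
A line $\ell\in\partial\Lambda$ is vertical, and its lift to $L$ meets $R$ at a single point $z$.
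There is a morphism $h\colon\bP^1\to U$, contracted by $e$, with $h(0)=z$ and $\pi\circ h=\bar g$.
\end{lemma}

\begin{proof}
Choose parametrized members $g_s$ of $\Lambda$, with $g_s(0)=x$, that converge to $\ell$.
Then $\phi\circ g_s=\bar g\circ\alpha_s$ for automorphisms $\alpha_s$ of $\bP^1$ fixing $0$, and $\alpha_s'(0)\to0$.
So $\alpha_s$ tends to a matrix of rank one. Its kernel $w$ is different from $0$, because $\phi$ is regular at $x$.
The sections of $mH$ that define $\phi$ therefore restrict on $\ell$ to multiples of the $m$-th power of a linear form vanishing at $w$. This proves the first assertion.

The graphs of the $\alpha_s$ close up to a normal surface whose special fibre has two components. This surface maps to $X\times Y$, and hence to $U$. One component gives $\ell$, and the other gives $h$.
\end{proof}

We call $z$ the \emph{base point} of $\ell$, and use the same letter for its image in $X$.
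As $\Lambda$ varies, a component of $\partial\Lambda$ sweeps out an irreducible variety $V\subset M$. We call $V$ a \emph{boundary family}.
Let $\ell\in V$ be general, let $W\subset\sN_x$ be the image of $T^+_{\ell,x}$, and put
\[
v=\dim V,\qquad c=r-1-v,\qquad \nu=\dim W.
\]
The base points sweep out a variety $Z_y\subset L$ as $x$ moves in $L$, and a variety $Z\subset X$ as $x$ moves in $X$.

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item The varieties $\Lambda$ through $\ell$ lie over a subset of $\sC$ of dimension $c-2$. The space $W$ is the image of $d\tau_\sN$ at $\ell$, and it lies in the affine tangent spaces of $\sC$ along this subset.
\item We have $\codim Z=c$. All lines near $\ell$ that meet $Z$ near $z$ belong to the family swept out by $V$ as $x$ varies. The line $\ell$ is standard.
\item We have $\dim Z_y=k-c+\nu$ and $r-1-k\leq\nu\leq c-1$. If $\nu=r-1-k$, then the lines through $z$ sweep out $L$.
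\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pairs $(\ell,\Lambda)$ depend on $r-3$ parameters, which gives the dimension $c-2$.
The derivatives at $x$ of the sections of $\Theta_X|_\ell$ vanishing at $x$ span $T^+_{\ell,x}$. So $W$ is the image of $d\tau_\sN$.
A hyperplane tangent to $\sC$ at the image of $\Lambda$ defines a section of $\psi$ that is singular along $\Lambda$. Hence this hyperplane contains $W$.

(2) By (1) and Lemma~\ref{lem:bubble} we have $\dim Y_z\geq c-1$. Since $\dim e^{-1}(Z)\leq n-1$, this gives $\codim Z\geq c$.
The line $\ell$ is free, so the nearby lines meeting $Z$ near $z$ form a manifold of dimension $\dim Z+r-2\leq n-1+v$.
This manifold contains the family swept out by $V$, which has dimension at least $n-1+v$. So the two coincide.
By bend-and-break, the lines through $z$ sweep out a variety of dimension $r-1$. Its tangent space at $x$ is $T^+_{\ell,x}$, so $\ell$ is standard.

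(3) The image of the latter variety in $Y$ has dimension $\nu$, and its intersection with $L$ has dimension $r-1-\nu\leq k$.
The pairs $(z,y)$ depend on $n-c+\nu$ parameters. This gives $\dim Z_y$, which is at most $k-1$.
\end{proof}

We call $V$ \emph{regular} if $\nu=c-1$. In this case $Z_y$ is a divisor, and $V$ is the zero scheme of $\tau_\sN$ near $\ell$.
So the blow-up of $V$ resolves $M\dashrightarrow\sC$ there, and $\partial\Lambda$ is generically reduced along $V$.
The linear spaces
\[
\Pi_z=\bP(W)=\bP(T_yY_z)\simeq\bP^{c-2}
\]
depend only on the general point $z\in Z_y$, and they sweep out $\sC$. We denote the rational map $z\mapsto\Pi_z$ by $u$.

\begin{lemma}\label{lem:deep}
Let $V$ be regular.
\begin{enumerate}
\item If $o\in L$ lies in the closure of the general fibre $u^{-1}(\Pi)$, then $\Pi\subset\bP(d\pi(\ker de_o))$.
\item Suppose that the image of $u$ is a curve. Let $o$ be the image of an indeterminacy point of $u$ on the normalization of $Z_y$. If $L$ is a local complete intersection at $o$, then $\ord_o(R|_L)\geq5$.
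\end{enumerate}
\end{lemma}

\begin{proof}
Fix a curve $\bar g$ whose direction is general in $\Pi$.
Since $U\to X\times Y$ is finite, the maps $h$ of Lemma~\ref{lem:bubble} converge, as $z\to o$, to a lift of $\bar g$ that passes through $o$ and is contracted by $e$. This proves (1).
In (2), the point $o$ lies in the closure of every general fibre, so $d\pi(\ker de_o)\supset D$. Now apply Lemmas~\ref{lem:jac} and~\ref{lem:span}.
\end{proof}

\begin{lemma}\label{lem:can}
Let $\wt S$ be a resolution of $U$ or of $Z$. For general $x$, the scheme $\Xi=\sU_x\times_X\wt S$ is smooth of the expected dimension. On subvarieties of $\Xi$ that avoid $\sigma$ we have
\[
K_{\wt S}+(r-1)H\equiv K_\Xi-K_M,\qquad H\equiv\psi .
\]
\end{lemma}

\begin{proof}
On the space of free lines with two marked points, the second evaluation map is smooth.
Pull back $\wt S$ by it, and apply generic smoothness to the first evaluation map.
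This gives the first assertion, together with $K_\Xi-K_{\sU_x}=K_{\wt S}-K_X$.
It remains to use $H=\sigma+\psi$ and $K_{\sU_x}=K_M-2\sigma-\psi$.
\end{proof}

\section{Geometry of the leaves}\label{sect:leaves}

Note that any family of vertical lines through $x$ has dimension at most $r-3$.

\subsection{Intermediate foliations}

\begin{lemma}\label{lem:sub}
Suppose that there is only one boundary family $V$ and that it is regular.
Then there is no algebraically integrable foliation $\sF'\subsetneq\sF$, with normalized general leaf $L'$, such that $V$ is the family of all lines in $L'$ through $x$ and one of the following holds:
\begin{enumerate}
\item $L'$ is a projective space;
\item $(a,t)=(2,3)$, $L'$ is a smooth four-dimensional quadric, and the components of $\partial\Lambda$ are rulings of $V\simeq\bP^1\times\bP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sF'$ exists.
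Let $l$ be a linear form on $T_xX$ vanishing on $\sF'_x$, and let $l_0$ be a general one vanishing on $\sF_x$.
As $\partial\Lambda$ is generically reduced, $l/l_0$ is regular on the normalization of $\Lambda$, so it is constant.
Hence $\tau(\Lambda)\subset\bP(\sF'_x+T_xC)$, and therefore $K\subset\sF'|_C$.

It follows that the general members of $\Lambda$ have a common image $\bar C'$ in the space $Y'$ of leaves of $\sF'$.
The map $U\dashrightarrow Y'$ is defined at the general point $z$ of the divisor $Z_y$. So $\bar C'$ is the image of the curve $h$ of Lemma~\ref{lem:bubble}, and it is determined locally by $\bar C$ and $z$.

Now move $x$ in $L'$, keeping $\bar C$ fixed. A general line of $L'$ meets $\Bs$ once, so the base points sweep out a hyperplane section $\Delta'$ of $L'$.
Put $B=\{z\in\Delta'\mid T_y\bar C\in\Pi_z\}$.
In case (1), the base points of a component of $\partial\Lambda$ fill a component of $B$.
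In case (2), $V$ is identified with a general hyperplane section of $\Delta'$. So the components of $B$ are planes, and these base points form a general line in one of them.

In both cases, the varieties $\Lambda$ for two nearby general points of $L'$ share a general base point. So they have the same curve $\bar C'$.
Thus $\sF'|_C$ is generically generated by its sections. It contains $K$, so its degree is at least $a$. Then $\sF'$ has larger slope than $\sF$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:scroll}
Let $(a,t,k)$ be $(1,3,3)$ or $(2,4,4)$, and suppose that every boundary family has dimension at least $k-2$.
Then $L$ is neither a scroll of degree at least three nor a quadric of rank three.
\end{lemma}

\begin{proof}
Otherwise $L$ has a unique ruling by spaces $\bP^{k-1}$. The only boundary family is the space $V\simeq\bP^{k-2}$ of lines through $x$ in the member $L'$ of the ruling.
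By Lemma~\ref{lem:sub} it is not regular. So $\nu=c-2=r-1-k\leq1$.
By Lemma~\ref{lem:V}, $L$ is then a cone with vertex $Z_y\simeq\bP^{k-2}$.

Moving $L'$ in the ruling gives a vector field along $L'$ that vanishes on the vertex. This is a map $\cO(1)\to\Theta_X|_{L'}$, and it is transverse to $L'$ at $x$.
Taking the sections that vanish at $x$ on each line, we obtain a subbundle $\cO_V(1)$ of the normal bundle $N_{V/M}$.
This normal bundle has rank one if $k=3$, and it is an extension of two line bundles on $\bP^2$ if $k=4$.
So $H^0(N_{V/M}(-1))\neq0$ and $H^1(N_{V/M}(-1))=0$.

Hence $V$ has non-trivial deformations $V_s$ in $M$ that contain a given general hyperplane $\gamma\subset V$.
On $V_s$ the section $\tau_\sN$ is linear and vanishes on $\gamma$. So it is the equation of $\gamma$ times a constant vector $n_s\in\sN_x$.
The vertical lines near $\ell$ through $x$ all lie in $V$, so $n_s\neq0$.
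Thus $n_s$ spans $W$ at all general points of $\gamma$. Consequently $\nu=1$, $k=4$, and $W$ is constant on $V$.
By Lemma~\ref{lem:V}(1) the variety $\sC$ is a cone, contrary to Lemma~\ref{lem:span}.
\end{proof}

\subsection{The cases with $a\geq2$}
If $t=3$, then $\sC$ is a curve and the divisors $\Lambda\subset M$ form a pencil.
A general component of $\tau_\sN$ has divisor
\[
\Lambda_1+\dots+\Lambda_\delta+\Gamma\in|\psi|,\qquad \delta\geq\deg\sC\geq4,
\]
where $\Gamma$ is the fixed part. There are two kinds of boundary families.
A component of the base locus of the pencil has $c=3$ and $\nu=0$.
A component of $\Gamma$ that dominates $\sC$ has $c=2$, and it is regular exactly when its multiplicity in $\Gamma$ is one.

\begin{lemma}\label{lem:pencil}
Let $t=3$ and $a\geq2$. Then the pencil has no base points, and every boundary family is regular.
\end{lemma}

\begin{proof}
Note that $r-1=a+2$ and $k\leq a+3$.
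If $\nu=0$, then $y$ is a function of $z$, and we choose a resolution $\wt Z$ that maps to $Y$.

Suppose that the pencil has base components $V_i$. One of them, say $V$, satisfies
\[
\delta\,\Lambda\cdot\psi^{a-2}\cdot V\leq\psi^{a-1}\cdot V.
\]
This is clear if some $\Lambda\cdot\psi^{a-2}\cdot V_i$ is negative. Otherwise $\Lambda\cdot\psi^{a-2}$ is non-negative on all effective cycles of dimension $a-1$. Then $(\psi-\delta\Lambda)\Lambda^2\psi^{a-2}=\Gamma\Lambda^2\psi^{a-2}\geq0$, which again gives such a $V$.

Let $\theta\leq2$ be the log canonical threshold of the base ideal at the generic point of $V$.
Kawamata's subadjunction \cite{Kaw98}, \cite[Section~8.6]{Kol07} says that, on the normalization of $V$, the degree of the canonical class is at most that of $K_M+\theta\Lambda$.
Let $\wt V$ be the component of $\Xi$ that is birational to $V$. By Lemma~\ref{lem:can},
\[
(K_{\wt Z}+(a+2)H)\cdot H^{a-2}\cdot\wt V\leq\tfrac2\delta H^{a-1}\cdot\wt V .
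\]
The varieties $\wt V$ cover a component of the general fibre of $\wt Z\to Y$, which has dimension $k-3\leq a$.
Since $2/\delta<1$, this contradicts Theorem~\ref{thm:adj}(1).

So the pencil has no base points. Suppose that a boundary family $V$ has multiplicity $m\geq2$ in $\Gamma$.
Then $\nu=0$ and $\dim Z_y=k-2$. As $Y_z$ is a curve, $\bar C$ is also a function of $z$.
Choose $\wt Z$ so that $z\mapsto(y,\bar C)$ is a morphism. Its general fibres have dimension $k-3$, and they are covered by the general fibres $V'$ of $\wt V\to\sC$.
By adjunction and Lemma~\ref{lem:can},
\[
(K_{\wt Z}+(a+2)H)\cdot H^{a-2}\cdot V'\leq V\cdot\psi^{a-2}\cdot V'\leq\tfrac1m H^{a-1}\cdot V' .
\]
This gives the same contradiction.
\end{proof}

\begin{proposition}\label{prop:t3}
The cases with $t=3$ and $a\geq2$ do not occur.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pencil}, every boundary family $V$ is regular of dimension $a$ and has a non-constant morphism to $\sC$.
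So $V$ is not the image of a projective space. If it is the image of a quadric, that quadric is $\bP^1\times\bP^1$.

If $k=4$, then $L$ has minimal degree, so it is a smooth quadric. The divisor $Z_y=R|_L$ is a hyperplane section, and $u$ has an indeterminacy point on it. This contradicts Lemma~\ref{lem:deep}(2).

Now let $k=a+3=r$. The leaf $L$ is not a cone, since the free lines through a point of $X$ sweep out a variety of dimension at most $r-1$.
It also has no $(k-2)$-dimensional family of lines through $x$. So it does not have minimal degree, and Theorem~\ref{thm:adj}(3) applies.
The lines of every boundary family have non-positive degree on $K+(k-1)H$, so they lie in the fibres of the associated fibration.
If this fibration is non-trivial, its fibres must give smooth four-dimensional quadrics. This is excluded by Lemma~\ref{lem:sub}(2).

Hence $L$ is a del Pezzo variety of dimension $k\geq5$, and $\Delta=R|_L$ belongs to $|H|$.
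Since $\Delta\cdot\ell=1$, the component $Z_y$ of $\Delta$ has multiplicity one.
By projection from a point, one sees that a non-degenerate variety whose degree is its codimension plus two has multiplicity at most two at every point that is not a vertex.
So $L$ has only hypersurface singularities if $H^k\geq5$. Thus $L$ is a local complete intersection in all cases.
If $H^k\leq4$, then $\ord_o\Delta\leq4$ for every $o$. We distinguish two cases.

\emph{Case 1: $\Delta$ is normal.}
Suppose that $u$ is a morphism. As $L\setminus\Delta$ is smooth and affine, the Lefschetz theorem shows that $u^*\cO(1)$ is the restriction of a class in $H^2(L,\bQ)$.
On the cone of lines through $x$, every curve is homologous to a positive multiple of a line. But $u$ contracts some curves of base points on this cone and not others. This is a contradiction.

So $u$ has an indeterminacy point $o$. If $H^k\geq5$, then $o$ is not a vertex of $\Delta$, because $\Delta$ is a local complete intersection and not a complete intersection.
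Therefore $\ord_o\Delta\leq4$ in every degree, contrary to Lemma~\ref{lem:deep}(2).

\emph{Case 2: $\Delta$ is not normal.}
The divisor $\Delta$ is connected and Cohen--Macaulay, so it is singular along a divisor of $Z_y$.
Let $\Delta_0$ be the normalization of $Z_y$, of dimension $j=k-1\geq4$. Then $-K_{\Delta_0}=(j-1)H+G$ with $G$ effective and non-zero.
So $\Delta_0$ has sectional genus zero, and hence minimal degree.
It is not a smooth scroll, since $-K-(j-1)H$ is not effective on a smooth scroll of dimension $j\geq4$.

Thus $\Delta_0$ is a projective space, a smooth quadric or a cone. It is covered by linear spaces of dimension at least two, which we take through the vertex in the last case.
If $u$ were regular along a general such space, it would be constant on it, and then constant on $\Delta_0$.
So there is an indeterminacy point whose image $o$ lies on a line $\lambda\subset\Delta$ that meets the smooth locus of $\Delta$.

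We may assume that $H^k\geq5$. The sheaf $\Omega_\Delta|_\lambda$ has degree $-(j-1)$.
Its torsion-free quotient has rank $j$ and is a quotient of the cotangent bundle of the ambient projective space, so it has degree at least $-(j+1)$.
Hence the torsion has length at most two.
On the other hand, one of the local equations of $\Delta$ has order at least $\ord_o\Delta$, so the torsion has length at least $\ord_o\Delta-1$.
This again contradicts Lemma~\ref{lem:deep}(2).
\end{proof}

\begin{proposition}\label{prop:t4}
The case $(a,t,k)=(2,4,4)$ does not occur.
\end{proposition}

\begin{proof}
Every boundary family has $\nu\geq1$. If $v=1$, then Lemma~\ref{lem:V}(1) shows that $\sC$ is a cone, which is impossible.
So $v\geq2$ for every boundary family, and $L$ has minimal degree.
By Lemma~\ref{lem:scroll}, it is $\bP^4$ or a quadric of rank at least four. In both cases $V$ is regular, by Lemma~\ref{lem:V}(3).

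If $L=\bP^4$, then $R|_L=Z_y$ is a hyperplane, and $\ker de$ is a line bundle on it.
By Lemma~\ref{lem:deep}(1), the dominant map $u\colon\bP^3\dashrightarrow\sC$ is regular along the closure of its general fibre. This is impossible, since $\sC$ is a surface.

If $L$ is a quadric, then $c=3$, $R|_L\in|2H|$ and $2Z_y\leq R|_L$.
The lines $\Pi_z$ on the non-linear surface $\sC$ form a one-parameter family.
As $Z_y$ is a threefold of degree at most two, $u$ has an indeterminacy point.
But $R|_L$ has degree four, which contradicts Lemma~\ref{lem:deep}(2).
\end{proof}

\subsection{The cases with $a=1$}

\begin{proposition}\label{prop:a1}
Let $a=1$. Then there is a unique boundary family, and it is regular.
\begin{enumerate}
\item If $k=2$, then $L\simeq\bP^2$ and $c=t-1$.
\item If $k=3$, then $c=2$, $L$ is a smooth quadric, and $R|_L=Z_y$ is a smooth hyperplane section. The map $u$ is a morphism that contracts exactly one of its rulings.
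\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\nu\geq r-3\geq1$. If $v=0$, then $\sC$ is a cone. So $v=1$, $L\simeq\bP^2$ and $\nu=c-1$.

(2) We first show that the pencil $\Lambda$ on the surface $M$ has no base points.
Apply Lemma~\ref{lem:can} to a resolution of $U$. A component $\gamma$ of a general fibre of $\Xi\to Y$ is birational to some $\Lambda$, and these curves cover the general leaf as $x$ varies. We get
\[
(K_{\wt L}+3H)\cdot\gamma=\deg K_\gamma-K_M\cdot\Lambda\leq\Lambda^2\leq\tfrac14H\cdot\gamma .
\]
So $K_{\wt L}+\frac52H$ is not pseudoeffective. As $L\neq\bP^3$, it follows that $L$ is a quadric or a rational normal scroll.

Suppose that $\ell$ is a base point of the pencil. Then $\nu=0$, so $L$ is a cone with vertex $z$.
The tangent plane of $\tau(M)$ at $\ell$ is $\bP(\sF_x)$, and $\tau_\sN$ vanishes at $\ell$ to order at least $\delta\geq4$. So the second fundamental form of $\tau$ vanishes at $\ell$.
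This form is defined at every point of the standard line $\ell$, and it varies holomorphically. Hence it vanishes at $z$ too.

By Lemma~\ref{lem:V}(2), the same holds for all nearby lines through $z$. Their tangent vectors at $z$ therefore lie in the three-dimensional space $T^+_{\ell,z}$.
The Zariski tangent space of $L$ at $z$ is spanned by these lines, so it maps into $T^+_{\ell,z}$.
The transversality in Lemma~\ref{lem:can} and the equality $\codim Z=3$ give $T^+_{\ell,z}\cap T_zZ=0$.

On the other hand, the map $Z\dashrightarrow Y$, $z\mapsto y$, is \'etale at $z$. Lift the germ of a general $\bar C$ at $y$ to a smooth arc $z(w)$ in $Z$.
Every $Y_{z(w)}$ contains $\bar C$. The corresponding curves $h$ of Lemma~\ref{lem:bubble} vary holomorphically, because $y$ is general on $\bar C$.
Their points over $y$ lift $z(w)$ to an arc in $L$ through the vertex. The derivative of $z(w)$ is thus a non-zero vector in $T^+_{\ell,z}\cap T_zZ$, a contradiction.

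Hence every boundary family has $v=1$. By Lemma~\ref{lem:scroll}, $L$ is a quadric of rank at least four, and the boundary families are regular.
The divisor $R|_L$ is a hyperplane section. By Lemma~\ref{lem:deep}(2), its component $Z_y$ has a non-constant morphism $u$ to a curve. So $R|_L$ is a smooth quadric surface.
Finally, $L$ is smooth, since it is smooth outside $R$.
\end{proof}

\section{Blow-ups and stability of tangent bundles}\label{sect:blowup}

\subsection{Construction of the blow-up}
Let $a=1$, and let $E\subset U$ be the divisor swept out by the $Z_y$. Write $U_y$ and $E_y$ for the fibres over an arbitrary point $y\in Y$. We define a dense open set $Y^\circ\subset Y$.

If $k=2$, then $\pi$ is the $\bP^2$-bundle associated with $\sG=\pi_*\cO(H)$, by \cite[Proposition~4.10]{AD14}.
Let $Y^\circ$ be the set of $y$ such that $U_y\not\subset R$. It is smooth, since $U$ is smooth at some point of each such fibre.
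The divisor $R$ has degree $c-1$ on the fibres, and its multiplicity along $E$ is at least $c-1$. So over $Y^\circ$ we have $R=(c-1)E$, and each $E_y$ is a line.

If $k=3$, let $Y^\circ$ be the set of smooth points $y$ over which $\pi$ is flat, $U_y$ is a quadric, and $R$ cuts out a smooth hyperplane section $E_y$.

In both cases Lemma~\ref{lem:jac}(2) applies along $E$ over $Y^\circ$.
We call $y\in Y^\circ$ \emph{good} if there is no curve through $y$ along which $e(E_{y'})$ is constant.
A general $y$ is good: otherwise all the spaces $\Pi_z$ would have a common point, contrary to Lemma~\ref{lem:span}.

\begin{claim}\label{claim}
Let $y$ be good and let $z\in e(E_y)$. Over a neighbourhood of $z$, the map $e$ is the blow-up of a submanifold. All points of $Y_z$ are good.
\end{claim}

\begin{proof}[Proof for $k=2$]
The line bundle $\det\sG$ is the Chow polarization of $Y$, so it is ample.
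Outside $R$ we have $\Theta_\pi=\sF$, and hence $\phi^*\det\sG=2H$. Over $Y^\circ$ this gives $\pi^*\det\sG=2(H-E)$.

By Lemma~\ref{lem:jac}(2), a point of $E_y$ over $z$ determines a smooth branch of $Z$, with normal space $N_z$, and a point $p\in\bP(N_z)$.
Let $\wt\Omega$ be the blow-up of this branch in a neighbourhood of $z$.
The meromorphic map $\wt\Omega\dashrightarrow U$ is an isomorphism near $p$.

Take a line $\gamma\subset\bP(N_z)$ through $p$, and map it to $U$.
Its degree with respect to $\det\sG$ is at most two, with equality exactly when $\wt\Omega\dashrightarrow Y$ has no indeterminacy on $\gamma$.
So $\deg\Theta_\pi|_\gamma\geq-2$.
The image of $\Theta_\pi|_\gamma\to N_z\otimes\cO$ lies in the tautological bundle $\cO(-1)$.
The kernel is the normal bundle of the section $\gamma$ in the ruled surface formed by the lines $E_{y'}$.
This section is contracted by $e$, and the image of the surface is a surface because $y$ is good. So the kernel has negative degree.

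It follows that the kernel and the image both have degree $-1$, and that there is no indeterminacy on $\gamma$.
Thus $\wt\Omega\to U$ is holomorphic and quasi-finite near $\bP(N_z)$. By Zariski's main theorem, it is an isomorphism over a neighbourhood of $z$.
Since $\Theta_\pi\to\cO(-1)$ is surjective, every plane through $z$ is transverse to the exceptional divisor. So $Y_z\subset Y^\circ$.

Finally, a curve through a point of $Y_z$ along which $e(E_{y'})$ is constant would lie in $Y_z$. This is impossible, because $\Theta_{E/Y}$ restricts to $\cO(-1)$ on $e^{-1}(z)$.
\end{proof}

For $k=3$ we first describe the degenerate leaves.

\begin{lemma}\label{lem:limit}
Let $k=3$ and $y'\in Y$. If the cycle in $X$ given by $y'$ is integral, then $\pi$ is flat near $y'$ and its fibres are quadrics. Otherwise, every component of the cycle has normalization $(\bP^3,\cO(1))$.
\end{lemma}

\begin{proof}
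Restrict $\pi$ to a general curve through $y'$, make a finite base change and normalize.
We get a reduced special fibre $L_0$ of degree two, which is connected in codimension one and has $h^0(L_0,H)\geq5$.

Suppose that $L_0$ has two components. The sections vanishing on one of them form a space of dimension at most one. So each component has $h^0(H)\geq4$ and is $\bP^3$ \cite{Fuj90}.

If $L_0$ is irreducible, it is a quadric.
Suppose that it is a double cover of its image in $X$. The anti-invariant sections of $H$ vanish at all fixed points of the involution. The common zeros of the invariant sections are fixed points, so there are none on $L_0$. Hence there are at least four invariant sections, and the quotient is $\bP^3$.

Thus the normalization of every integral cycle is a quadric. These normalizations have the same Hilbert polynomial, and Koll\'ar's theorem on simultaneous normalization \cite{Kol11} gives the first assertion.
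\end{proof}

\begin{proof}[Proof of Claim~\ref{claim} for $k=3$]
For general $y$, let $B$ be a ruling of $E_y$ contracted by $u$. The fibres of $e$ through the points of $B$ all map onto the same curve $\bar C$. So $B$ moves with constant image in $X$, and $\ker de$ has degree zero on $B$. It has negative degree on the other ruling.
These degrees distinguish the two rulings over all of $Y^\circ$.

Now let $y$ be good, and let $B\subset E_y$ be a ruling of the first kind through a point over $z$.
The bundle $\ker de|_B$ is a subbundle of degree zero of $\Theta_E|_B\simeq\cO(2)\oplus\cO^{n-2}$. So $B\to X$ is an immersion.
Choose a manifold $\Omega\supset B$ that is \'etale over $X$.
The branches given by Lemma~\ref{lem:jac}(2) glue to a submanifold $Z_\Omega\subset\Omega$. The curve $B$ has trivial normal bundle in $Z_\Omega$, and $N_{Z_\Omega}|_B\simeq\cO(1)^2$.

Let $\wt\Omega$ be the blow-up of $Z_\Omega$, with exceptional divisor $\wt E$. The preimage of $B$ is $B\times\bP^1$.
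Each curve $B_s=B\times\{s\}$ is a fibre of a $\bP^1$-bundle structure on $\wt E$, and its normal bundle in $\wt\Omega$ is $\cO(1)\oplus\cO^{n-2}$.
Near one of these curves, $\wt\Omega$ is isomorphic to $U$.
Let $\chi\colon\wt\Omega\dashrightarrow\Chow(X)$ be the composite of $\phi$ and $y'\mapsto e_*E_{y'}$.
Since $y$ is good, $\chi$ is not constant in $s$.

\emph{Step 1. The claim holds if $\chi|_{\wt E}$ is holomorphic near $B\times\bP^1$.}
The small deformations of the curves $B_s$ in $\wt\Omega$ form a connected manifold, and the evaluation map of this family is a submersion.
Its general member is vertical, because this is true on an open subset.
Each member either meets $\wt E$ in one point or is a fibre in $\wt E$. So $\chi|_{\wt E}$ defines a continuous, hence holomorphic, map on the family.
Therefore $\chi$ is holomorphic on a neighbourhood of $B\times\bP^1$ in $\wt\Omega$, and it is constant on the members of the family.

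A fibre of $\chi|_{\wt E}$ is quasi-finite over the support of the corresponding cycle, so it has dimension two.
Thus, near $B\times\bP^1$, the fibres of $\chi$ have dimension three and have no component in $\wt E$.

Let $y'$ be a limit value of $\phi$ at a point $p\in B_s$. The cycle of $y'$ contains the image of a component $L_1$ through $p$ of the fibre of $\chi$.
This component is swept out by deformations of $B_s$.
Suppose that the cycle is not integral. By Lemma~\ref{lem:limit}, the normalization of $L_1$ maps to $\bP^3$. This map is quasi-finite and locally bimeromorphic, so it is \'etale.
Lines of $\bP^3$ then lift to a two-dimensional family of deformations of $B_s$ through one point. This contradicts the form of the normal bundle.

So the cycle is determined by $L_1$, and there are finitely many limit values. Hence $\phi$ is holomorphic at $p$.
As before, $\wt\Omega\to U$ is an isomorphism over a neighbourhood of $z$.
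By Lemma~\ref{lem:limit}, $\pi$ is flat at $y'=\phi(p)$ with a quadric as fibre, and $Y$ is smooth at $y'$ because $U$ is smooth at $p$.
The hyperplane section cut out by $R$ is fibred by disjoint lines near $B_s$, so it is smooth. Thus $y'\in Y^\circ$.
The point $y'$ is good because $\chi$ is not constant on the irreducible curve $Y_z$.

\emph{Step 2. The map $\chi|_{\wt E}$ is holomorphic near $B\times\bP^1$.}
Its indeterminacy locus has codimension at least two and is a union of fibres of the $\bP^1$-bundle structure. So the assertion holds for general $B$.
For such $B$, Step~1 shows that $e^{-1}(z)$ lies over $Y^\circ$.
There $-K_{U/Y}=H+2E$, since this divisor equals $H$ outside $E$ and $3H$ on the fibres.
So $-K_{E/Y}$ has degree $-1$ on $e^{-1}(z)$. The tangent bundle of the first ruling has degree zero on this curve.
Hence the rulings of the second kind through $z$ sweep out a surface of degree one.

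Consider the meromorphic map from $\wt E$ to the normalized space of lines in $X$ that sends a point to the ruling of the second kind through it.
We have just seen that it pulls back the Chow polarization to a line bundle of degree one on the fibres of $\wt E\to Z_\Omega$.
For our given $B$, this map is non-constant on each fibre over $B$. Indeed, the surface $e(E_{y'})$ is determined by one ruling of the second kind, as the union of the fibres of $Z_\Omega$ that meet it, and $y$ is good.
As the degree is one, the map has no indeterminacy on these fibres.
Finally, $\chi|_{\wt E}$ assigns to $B_s$ the cycle swept out by the lines over $B_s$, so it is holomorphic too.
\end{proof}

\begin{proposition}\label{prop:blowup}
Let $a=1$. Then $Y=Y^\circ$ is smooth, $Z$ is smooth of codimension $c$, and $e$ is the blow-up of $Z$.
\end{proposition}

\begin{proof}
Start with $Y^0=\{y\}$ for a general $y$. Let $Y^{i+1}$ be the union of the sets $Y_z$ for $z\in e(E_{y'})$ and $y'\in Y^i$.
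These sets are closed, and they consist of good points by Claim~\ref{claim}.
A general curve $\bar C$ lies in some $Y_z$, so it lies in $Y^{i+1}$ if it meets $Y^i$.
Chains of such curves connect general points of $Y$. Hence $Y^i=Y$ for large $i$.
\end{proof}

In particular $b_2(U)=2$ and $b_2(Y)=1$.

\subsection{Exceptional divisors}

\begin{proposition}\label{prop:c2}
The cases $(a,t,k)=(1,3,2)$ and $(1,3,3)$ do not occur.
\end{proposition}

\begin{proof}
If $k=2$, put $E'=E$. It has two smooth $\bP^1$-fibrations, over $Y$ and over $Z$.
If $k=3$, the rulings of the first kind define smooth $\bP^1$-fibrations $E\to E'$ and $Z\to Z'$. Then $E'$ has two smooth $\bP^1$-fibrations, over $Y$ and over $Z'$.

In both cases $E'$ has Picard number two, so it is a Fano manifold whose elementary contractions are smooth $\bP^1$-fibrations.
Such a manifold is a complete flag manifold \cite{OSWW17}; see also \cite{Wat14}.
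Hence $q=\dim E'-1\leq5$, contrary to $q\geq2t=6$.
\end{proof}

In the two remaining cases, $E$ is a $\bP^1$-bundle over $Y$ and a $\bP^{c-1}$-bundle over $Z$, with $c\in\{3,4\}$.
Manifolds with two projective bundle structures are classified in \cite{ORS22} under a uniformity hypothesis, which we do not have.
We argue directly. The appearance of roots of unity below is inspired by \cite{MOS14}.

\begin{proposition}\label{prop:c34}
The cases $(a,t,k)=(1,4,2)$ and $(1,5,2)$ do not occur for $n\leq13$.
\end{proposition}

\begin{proof}
From $2t\leq q\leq11$ and $t=c+1$ we get
\[
c+4\leq\dim Z\leq13-c .
\]
For general $y$, write $\Theta_{E/Z}|_{E_y}=\bigoplus_{i=1}^{c-1}\cO(-b_i)$. This is a subsheaf of $T_yY\otimes\cO$, and $b_i\geq1$ because $\sC$ is not a cone.
Put $\alpha=\sum b_i-c$. We have $b_2(Z)=1$, and adjunction gives
\[
-K_Z\equiv(\alpha+c+2)H,\qquad c_1(N_{Z/X})=-\alpha H .
\]

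\emph{Step 1. We have $\alpha\geq2$.}
The bundle $\Theta_{E/Y}$ restricts to $\cO(-1)$ on the fibres of $e$. So the tangent directions of the lines $e(E_y)$ through a general point of $Z$ fill a linear space.
These spaces form a bracket generating distribution of rank at most $c$ on $Z$. Let $\fg$ be its symbol algebra, so that $\dim\fg=\dim Z$.

Let $\vartheta$ be differentiation in an affine coordinate on the fibres of $E\to Y$.
The bundle $\Theta_{E/Z}$ has a local frame $w_i$ whose images in $\Theta_Y$ are polynomials of degree at most $b_i$ in this coordinate.
The space $\fg_1$ is spanned by $\vartheta$ and the $[\vartheta,w_i]$, and $\ad_\vartheta^{\,j}w_i$ is a multiple of $\vartheta$ for $j>b_i$.
Hence, for every $w\in\fg_1$ and $j\geq2$, the rank of $\ad_w^{\,j-1}\colon\fg_1\to\fg_j$ is at most the number of $i$ with $b_i\geq j$.

Suppose that $\alpha\leq1$. There are two possibilities.

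Either all $b_i\leq2$, with equality at most twice. Then $[w,[w,w']]=0$ on $\fg_1$, so $\fg_3=0$. Moreover $\dim\fg_2\leq3$.
This is clear if $\dim\fg_1\leq3$. If $\dim\fg_1=4$, the commuting pairs define lines that cover $\bP(\fg_1)$, so the kernel of $\wedge^2\fg_1\to\fg_2$ has dimension at least three.

Or one $b_i$ equals $3$ and the others equal $1$. Then each $\ad_w$ has rank at most one on $\fg_1$, so $\dim\fg_2\leq1$.
The Jacobi identity gives $\dim\fg_3\leq2$. The relations $\ad_w^2\fg_2=0$ and $[\fg_2,\fg_2]=0$ give $\fg_4=0$.

In both cases $\dim Z\leq c+3$, a contradiction.

\emph{Step 2. The intersection ring.}
Put $\xi=H|_E$ and $\eta=-E|_E$. Then $\xi+\eta$ and $\xi\eta$ are the Chern classes of the rank two bundle $\pi_*\cO_E(H)$, so they are pulled back from $Y$.

A rational cohomology class of positive degree that is pulled back from both $Y$ and $Z$ is zero.
Indeed, start from a point and take fibre products with the two projections alternately. By the proof of Proposition~\ref{prop:blowup}, this yields a tower of projective bundles that surjects onto $E$, and the class vanishes on the tower.
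Hence $\pi_*\colon H^4(Z,\bQ)\to H^2(Y,\bQ)$ is injective, and $H^4(Z,\bQ)=\bQ\xi^2$.

If $c=4$, then $Z$ has dimension $8$ or $9$ and index at least $8$. So it is a projective space, a quadric or a del Pezzo ninefold \cite{Fuj90}, and $b_6(Z)=b_{10}(Z)=1$.
Thus, for both values of $c$, the class $c_i(N_{Z/X})$ is a rational multiple of $\xi^i$ when $i<c$. The form
\[
P=\sum_{i<c}c_i(N_{Z/X})\eta^{c-i}=\eta^c-\alpha\xi\eta^{c-1}+\cdots\ \in\ \bQ[\xi,\eta]
\]
represents $-c_c(N_{Z/X})$, so it is pulled back from $Z$.

Let $J\subset\bQ[\xi,\eta]$ be the kernel of the intersection pairing on $E$. The quotient by $J$ is Gorenstein.
So $J$ is generated by two coprime forms $\Phi$ and $\Psi$, of degrees $d_1\leq d_2$, with $d_1+d_2=\dim Z+c+1$.
The ring $\bQ[\xi,\eta]$ is free over each of its subrings $\bQ[\xi+\eta,\xi\eta]$ and $\bQ[\xi,P]$, with a basis of powers of $\eta$. By the projection formula, the coefficients of an element of $J$ lie in $J$.
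Therefore:
\begin{itemize}
\item $\Phi$ is symmetric and lies in $\bQ[\xi,P]$;
\item we can choose $\Psi\in\bQ[\xi,P]$;
\item $\Phi$ divides $\partial\Psi=(\Psi(\xi,\eta)-\Psi(\eta,\xi))/(\xi-\eta)$.
\end{itemize}

\emph{Step 3. The form $\Phi$ cannot be chosen of degree at most one in $P$.}
Otherwise $\Phi=\xi^i(P+\mu\xi^c)=\xi^i\eta^iP_0$ for some $\mu\in\bQ$ and some symmetric form $P_0$.
Modulo $P_0$, the form $\Psi$ is a non-zero multiple of $\xi^{d_2}$. So $P_0$ divides $(\xi^{d_2}-\eta^{d_2})/(\xi-\eta)$.
Then $P_0(1,\eta)$ is a product of distinct cyclotomic polynomials other than $\eta-1$, of total degree at most four. The sum of its roots is therefore at most one. But this sum is $\alpha\geq2$.

This settles $c=4$, where $b_{10}(Z)=1$ gives $d_1\leq5$.
For $c=3$ it settles the cases $d_1\leq5$ and $d_1=d_2=6$.
The case $d_1=d_2=7$ is impossible, since $\xi$ would divide both generators.
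As $d_1+d_2\leq14$, we are left with $c=3$, $d_1=6$ and $d_2\in\{7,8\}$.

\emph{Step 4. The last two cases.}
Set $\xi=1$ and write $P=\eta^3-\alpha\eta^2+\beta\eta$. Then $\Phi=P^2+\mu P+1$, and its symmetry gives
\[
\mu\beta=-2\alpha,\qquad \beta^2-\mu\alpha=\alpha^2+2\beta .
\]
Hence $(\beta-2)(\beta^2-\alpha^2)=0$.
If $\beta=-\alpha$, then $P+\xi^3$ is pulled back from both $Y$ and $Z$, so $d_1\leq3$. Therefore $\beta\geq2$.

We have $\xi^{d_2}\notin J$, since $d_2\leq\dim Z$. After reducing modulo $\Phi$, we may thus take $\Psi=P+\lambda$ with $\lambda\in\bQ$.
The divisibility of $\partial\Psi$ by $\Phi$ now gives
\[
\lambda+\beta\eta-\alpha\eta^2\equiv\lambda(1-\eta^{d_2-6})\bigl(1-2\alpha\eta+(\alpha^2+2\beta)\eta^2\bigr)\pmod{\eta^3}.
\]
Eliminating $\lambda$, we obtain
\[
\beta(\alpha^2+2\alpha+2\beta)=\alpha(2\alpha+1)\quad(d_2=7),\qquad
\beta(\alpha^2+2\beta-1)=2\alpha^2\quad(d_2=8).
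\]
Neither equation has a solution with $\alpha,\beta\geq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If one of the assertions fails, then we are in one of the eight cases of Section~\ref{subsect:cases}.
Those with $a\geq2$ are excluded by Propositions~\ref{prop:t3} and~\ref{prop:t4}.
Those with $a=1$ are excluded by Propositions~\ref{prop:c2} and~\ref{prop:c34}. \qed

\section{Remarks on the remaining cases}\label{sect:rem}

\begin{remark}[What is not proved]
By Theorem~\ref{thm:main} and its proof, a Fano manifold of Picard number one with $n\leq13$ and non-stable tangent bundle would have one of the following properties.
\begin{enumerate}
\item For every minimal family, the general space $\sK_x$ is disconnected.
\item We have $n\in\{12,13\}$ and $r\in\{2,3\}$, and every minimal family with connected $\sK_x$ has anticanonical degree six.
\end{enumerate}
We have not excluded either possibility.
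Connectedness is used in Proposition~\ref{prop:split} and Lemma~\ref{lem:span}, to show that $\sC$ is not linear and that its span is bracket generating.
In the second case the minimal curves are not lines, so Theorem~\ref{thm:adj} no longer describes the leaves.
\end{remark}

\begin{remark}[The first unstable manifold]
Kanemitsu's $14$-fold has $(a,t,k)=(1,5,2)$, $q=12$ and $c=4$. Its closed orbit $Z$ is the spinor variety of dimension $10$ and index $8$, which has $b_6(Z)=2$.
This is exactly where Step~2 of Proposition~\ref{prop:c34} stops working in dimension $14$.
\end{remark}

\end{document}
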